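\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,bm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\CA}{\mathfrak{CA}}
\newcommand{\sCA}{s\mathfrak{CA}}
\newcommand{\eCA}{\mathfrak{CA}_{\Delta}}
\newcommand{\iCA}{\mathfrak{CA}_{\infty}}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\Bs}{\mathbf{B}^{\S}}
\newcommand{\Xit}{\Xi^{\times}}
\newcommand{\spsh}{\mathsf{psh}_{\mathsf{sSet}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
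\newcommand{\C}{\mathcal{C}}
\newcommand{\CCC}{\mathfrak{C}}
\newcommand{\DDD}{\mathfrak{D}}
\newcommand{\ccc}{\bm{c}}
\newcommand{\ddd}{\bm{d}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\st}{{\shortmid}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title[A homotopy nerve theorem for circuit algebras]{Rigidification, the trace of an interval and a homotopy nerve theorem for circuit algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raynor's nerve theorem identifies circuit algebras with set-valued Segal presheaves on a category of graphs, and leaves the homotopical case open. This paper proves the nerve theorem for presheaves of spaces. Weak Segal presheaves are shown to have the same homotopy theory as strict circuit algebras internal to simplicial sets. Simplicially enriched circuit algebras are given a model structure with the Dwyer--Kan equivalences, and their homotopy nerve is shown to be fully faithful. Its image is cut out by the Segal condition and a completeness condition, which differs from Rezk's by a term governed by the space $\Sigma K(\Q,2)$. The results also hold for wheeled props, modular operads and wheeled properads.
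\end{abstract}

\maketitle

\section{Introduction}

A circuit algebra is a system of operations that may be placed side by side and wired together. The notion is due to Bar-Natan and Dancso \cite{BND17}, and its oriented form is that of a wheeled prop \cite{DHR21}. Let $\CA$ be the category of circuit algebras in sets, with arbitrary involutive sets of colours, and let $\Xit\subset\CA$ be the full subcategory on the algebras $\fr\G$ that are freely generated by graphs. Raynor \cite[Theorem~1.2]{Ray24} proved that the nerve $N\colon\CA\to\mathsf{psh}(\Xit)$ is fully faithful. Its image consists of the presheaves whose value on a graph $\G$ is the limit of their values on the sticks $(\st)$ and corollas $\C_X$ from which $\G$ is glued.

She proposed to define homotopy circuit algebras as the presheaves of simplicial sets that satisfy the \emph{weak Segal condition}
\begin{equation}\label{eq segal}
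P(\G)\xrightarrow{\ \simeq\ }\holim_{(\C,b)\in\mathsf{el}(\G)}P(\C)\qquad\text{for all graphs }\G .
\end{equation}
She asked whether this condition leads to a model structure that describes circuit algebras up to homotopy \cite[Introduction and end of Section~8]{Ray24}. The present paper answers the question, for both internal and enriched circuit algebras. From here on, \emph{Segal presheaf} means a presheaf that satisfies \eqref{eq segal}.

\begin{thm}[Theorem~\ref{thm internal}]\label{intro internal}
The category $\spsh(\Xit)$ has a model structure whose fibrant objects are the levelwise Kan Segal presheaves. It transfers along the nerve to the category of circuit algebras internal to simplicial sets, and the nerve is then a right Quillen equivalence. In particular, every Segal presheaf is levelwise equivalent to the nerve of a strict circuit algebra in simplicial sets.
\end{thm}

The circuit algebras that arise in practice are \emph{enriched}: they have spaces of operations but only a set of colours. A map between them is a \emph{Dwyer--Kan equivalence} if it is a weak equivalence on all spaces of operations and is essentially surjective on colours.

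\begin{thm}[Theorem~\ref{thm DK}]\label{intro DK}
The category of all simplicially enriched circuit algebras has a combinatorial model structure whose weak equivalences are the Dwyer--Kan equivalences. Its trivial fibrations are the maps that are surjective on colours and are trivial Kan fibrations on all spaces of operations.
\end{thm}

Let $\iCA$ be the resulting $\infty$-category. The \emph{homotopy nerve} of $A\in\iCA$ is the presheaf of spaces $N^hA=\Map(\fr-,A)$ on $\Xit$. For a Segal presheaf $P$, let $P^\eq\subset P(\C_{\mathbf 2})$ be the space of invertible operations. Let $\dim\colon P(\st)\to P(\C_{\mathbf 0})$ be the map that sends a colour to the trace of its unit. The main result is the following.

\begin{thm}[Theorems~\ref{thm nerve} and~\ref{thm ffes}]\label{intro nerve}
The homotopy nerve is fully faithful on $\iCA$. A presheaf $P$ lies in its essential image if and only if it is Segal and the canonical square
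\begin{equation}\label{eq complete}
\vcenter{\xymatrix@C=1.3cm{
P^\eq\ar[r]^-{\mathrm{trace}}\ar[d]_{\mathrm{source}}&\Map\big(\Sigma K(\Q,2),P(\C_{\mathbf 0})\big)\ar[d]^{\mathrm{ev}_*}\\
P(\st)\ar[r]^-{\dim}&P(\C_{\mathbf 0})}}
\end{equation}
is homotopy cartesian. This identification comes from a Quillen equivalence with a left Bousfield localisation of $\spsh(\Xit)$. A map of Segal presheaves is a weak equivalence in that localisation if and only if it is fully faithful and essentially surjective.
\end{thm}

Theorems of this shape are known for categories \cite{Rez01,Ber07b}, operads \cite{CM13} and cyclic operads \cite{DH25}. In each of those cases the second condition is Rezk's completeness condition, that $P^\eq\to P(\st)$ be an equivalence. For circuit algebras, the statement with Rezk's condition is false. The reason is that a homotopy coherent isomorphism between two colours can be closed up into loops, and these loops form a space that is not contractible.

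\begin{thm}[Proposition~\ref{prop trace}, Corollaries~\ref{cor nonfibrant} and~\ref{cor rezk}]\label{intro trace}
The space of traces of a free resolution of the walking isomorphism has the homotopy type of $\Sigma K(\Q,2)$. Consequently, there are homotopy nerves that do not satisfy Rezk's condition. There are also circuit algebras enriched in Kan complexes that are not fibrant in the model structure of Theorem~\ref{intro DK}.
\end{thm}

All four theorems hold for wheeled props, modular operads and wheeled properads as well (Theorem~\ref{thm variants}).

The closest predecessor of Theorem~\ref{intro internal} is the rigidification theorem of Caviglia and Horel \cite{CH16}, which is applied to modular operads in \cite{Ray21}. It requires a nerve that preserves coproducts, and the nerve of circuit algebras does not. The proof below follows their transfer argument, once it has been shown that coproducts are preserved \emph{up to Segal equivalence}. For the empty set of colours, the theorem reduces to a case of Badzioch's rigidification theorem for algebraic theories \cite{Bad02}.

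For wheeled props and wheeled properads, a model structure with the weak equivalences and trivial fibrations of Theorem~\ref{intro DK} is stated in Yau's preprint \cite{Yau16}. It is said there to be lifted from enriched categories (with extra entries), and to have all entrywise fibrant objects fibrant. Corollary~\ref{cor nonfibrant} shows that these last two assertions fail for simplicial sets. The proof of Theorem~\ref{intro DK} therefore uses different generating trivial cofibrations, and does not rely on \cite{Yau16}.

Modular $\infty$-operads are usually defined on the graph category of \cite{HRY20}, which is not a full subcategory of modular operads; see also \cite{Ste25}. Doherty and Hackney \cite[Introduction]{DH25} do not expect rigidification to hold for modular $\infty$-operads. The results here concern the full graph categories of \cite{JK11,Ray21,Ray24}, and make no claim about the category of \cite{HRY20}.

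\subsection{Details and overview}
Section~\ref{sec background} fixes notation and computes two kinds of colimit of circuit algebras. Section~\ref{sec rigid} contains the one argument that uses the combinatorics of graphs, and deduces Theorem~\ref{intro internal}. Section~\ref{sec intervals} studies the free circuit algebra on an interval, which is used in Section~\ref{sec model} to build the Dwyer--Kan model structure. The homotopy nerve theorem is proved in Section~\ref{sec nerve}. Section~\ref{sec variants} treats the oriented and connected variants.

Two facts about circuit algebras are quoted: their description by Brauer diagrams \cite{Ray25}, and the description of free algebras \cite{Ray24}. The set-valued nerve theorem is not used. General facts about model categories and $\infty$-categories may be found in \cite{Hir03}, \cite{Lur09} and \cite[Section~1.3.4]{Lur17}.

\section{Circuit algebras, graphs and Segal presheaves}\label{sec background}

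\subsection{Circuit algebras and change of palette}
A \emph{palette} is a set $\CCC$ of colours with an involution $\omega$. It is \emph{free} if $\omega$ has no fixed points. A \emph{graphical species} $S$ consists of a palette $S_\S$, sets $S_X$ that are functorial in bijections of finite sets $X$, and equivariant maps $S_X\to (S_\S)^X$. The fibre $S(\ccc)$ over a list of colours is an \emph{entry} of $S$. The empty list $\varnothing$ is allowed. Graphical species form the category $\GS$ of presheaves on a category $\Bs$ \cite{JK11}.

A circuit algebra is a graphical species $A$ with a unital external product, contractions $A(\ccc,d,\omega d)\to A(\ccc)$ and units in $A(c,\omega c)$, subject to the equations in \cite[Section~3]{Ray24}. So $\CA$ is locally finitely presentable, and its limits and filtered colimits are computed in $\GS$. The palette functor preserves all limits and colimits.

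By \cite[Theorem~1.1]{Ray25}, a $\CCC$-coloured circuit algebra is the same as a symmetric lax monoidal functor $\BD^\CCC\to\mathsf{Set}$. Here $\BD^\CCC$ is the category of $\CCC$-coloured Brauer diagrams, whose objects are lists of colours. Equivalently, it is a commutative monoid for the Day convolution $\otimes$ on such functors. A morphism $A\to B$ over a palette map $f$ is a map of monoids $f_!A\to B$, where $f_!$ is left Kan extension. For a subpalette $\CCC$ of $B_\S$, the restriction $B|_\CCC\to B$ is called a \emph{full inclusion}.

\begin{lem}\label{lem colimits}
\begin{enumerate}
\item If $A$ and $B$ have palettes $\CCC$ and $\DDD$, then naturally $(A\amalg B)(\ccc,\ddd)\cong A(\ccc)\times B(\ddd)$ for lists $\ccc$ in $\CCC$ and $\ddd$ in $\DDD$.
\item A pushout of a full inclusion along any morphism is a full inclusion.
\end{enumerate}
\end{lem}

\begin{proof}
Each strand of a Brauer diagram is coloured by a single $\omega$-orbit, so $\BD^{\CCC\amalg\DDD}\simeq\BD^\CCC\times\BD^\DDD$ as symmetric monoidal categories. Write $i$ for the inclusion of the first summand of a palette. Then $i_!M=M\times\BD^\DDD(\varnothing,-)$, and the second factor is the unit for Day convolution. Hence, for any functor $M'$ of both variables and any $f\colon\CCC\to\CCC'$,
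\[(i_!M\otimes M')(-,\ddd)\cong M\otimes M'(-,\ddd),\qquad ((f\amalg\mathrm{id})_!M')(-,\ddd)\cong f_!(M'(-,\ddd)).\]
Coproducts of commutative monoids are tensor products, so (1) follows.

For (2), let $B$ have palette $\CCC\amalg\DDD$, let $A=B|_\CCC=B(-,\varnothing)$, and let $A\to A'$ lie over $f$. The pushout is the relative tensor product $i_!A'\otimes_{i_!f_!A}(f\amalg\mathrm{id})_!B$, which is an objectwise coequaliser. By the two formulas, its restriction to $\ddd=\varnothing$ is $A'\otimes_{f_!A}f_!A\cong A'$.
\end{proof}

\subsection{Graphs, hypergraphs and free algebras}
The following terminology is adapted from \cite{Koc16}.

\begin{defn}
A \emph{hypergraph} is a diagram of sets $E\xleftarrow{s}H\xrightarrow{t}V$ in which $t$ has finite fibres, together with a fixed-point free involution $\tau$ of $E$. Morphisms are maps of diagrams that commute with $\tau$ and are bijective on the fibres of $t$. A \emph{graph} is a finite hypergraph for which $s$ is injective.
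\end{defn}

Graphs form the category $\Gr$ of \cite{JK11,Ray24}, of which a small model is fixed. The \emph{ports} of a graph are the edges outside the image of $s$. The stick $(\st)$ has two edges and no vertices. The corolla $\C_X$ has one vertex and set of ports $X$. These form a full subcategory $\Bs\subset\Gr$. The empty graph is $\oslash$.

A hypergraph $S$ is identified with the graphical species $\C\mapsto\Hom(\C,S)$. This has palette $E$ and one free orbit of operations for each vertex, and hypergraphs form a full subcategory of $\GS$. Put $H_v=t^{-1}(v)$. There is a pushout square in $\GS$, whose top arrow is a monomorphism:
\begin{equation}\label{eq gluing}
\vcenter{\xymatrix{\coprod_{h\in H}(\st)\ar[r]\ar[d]&\coprod_{v\in V}\C_{H_v}\ar[d]\\ \coprod_{E/\tau}(\st)\ar[r]&S.}}
\end{equation}
The right arrow sends the port $h$ of $\C_{H_v}$ to $\tau s(h)$.

An \emph{$X$-diagram} is a graph $\G$ with an injection $\rho$ of $X$ into its ports, such that the unlabelled ports form a union of stick components. The free circuit algebra $\fr S$ on a graphical species $S$ has palette $S_\S$ and, naturally in $S$,
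\begin{equation}\label{eq free}
\fr S_X=\coprod_{[\G,\rho]}\GS(\G,S)/\Aut(\G,\rho).
\end{equation}
The sum is over isomorphism classes of $X$-diagrams, and the class of $g\colon\G\to S$ has colour $g\rho(x)$ at $x$. This is Raynor's monad $\mathbb{LDT}$ \cite[Theorem~1.3]{Ray24} written out. The monad $\mathbb T$ supplies the connected graphs with at least one vertex, $\mathbb D$ supplies the labelled and unlabelled sticks (units and their traces), and $\mathbb L$ supplies disjoint unions.

\subsection{Segal presheaves}
Let $\PP(\mathsf C)$ be the $\infty$-category of presheaves of spaces on a small category $\mathsf C$, and put $\PP=\PP(\Xit)$. Colimits in these $\infty$-categories are homotopy colimits. Let $j_!\colon\PP(\Bs)\to\PP$ be left Kan extension along $j\colon\C\mapsto\fr\C$. For a graphical species $S$, the unit $S\to\fr S$ is adjoint to a map
\[\sigma_S\colon j_!S\longrightarrow N\fr S .\]
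Condition \eqref{eq segal} says that $P$ is local for the maps $\sigma_\G$, $\G\in\Gr$. The square \eqref{eq gluing} remains a pushout in $\PP(\Bs)$. So an equivalent condition is that $P(\G)$ be the homotopy pullback of $\prod_vP(\C_{H_v})\to P(\st)^H\leftarrow P(\st)^{E/\tau}$.

A map in $\PP$ is a \emph{Segal equivalence} if the localisation onto the Segal presheaves inverts it. A square is \emph{Segal cocartesian} if the localisation takes it to a pushout. Both classes are closed under colimits. A presheaf of simplicial sets is the colimit in $\PP$ of its presheaves of $n$-simplices, so it is enough to check either property in each simplicial degree.

\section{Rigidification of Segal presheaves}\label{sec rigid}

\subsection{Factorisation categories}
Nerve theorems for sets are proved by showing that certain factorisation categories are connected \cite{BMW12,Ray24}. For spaces they must be shown to be contractible. The difficulty is that \eqref{eq free} involves strict quotients by automorphism groups. These are handled through fixed points, in the manner of Elmendorf \cite{Elm83}. Throughout this subsection, $S$ is a hypergraph and $\Hom_S$ denotes morphisms in $\Gr/S$.

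\begin{lem}\label{lem orbits}
Let a finite group $\Gamma$ act on an object $\KK$ of $\Gr/S$. Then the functor $\Hom_S(\KK,-)/\Gamma\colon\Gr/S\to\mathsf{Set}$ has contractible homotopy colimit.
\end{lem}

\begin{proof}
For a subgroup $\Gamma'$, take orbits of edges, half-edges and vertices to obtain a diagram $\KK/\Gamma'$ over $S$. Its involution has no fixed points, because that of $S$ has none, and its map $s$ is still injective. For a vertex $v$ of $\KK$, the map from $H_v$ to the fibre over the orbit of $v$ is surjective. It is also injective, because its composite with the map to $S$ is. So $\KK/\Gamma'$ is an object of $\Gr/S$, and it corepresents $\Hom_S(\KK,-)^{\Gamma'}$. This last functor therefore has contractible homotopy colimit.

Let $\mathsf O$ be the orbit category of $\Gamma$. For every $\Gamma$-set $Y$, the natural map
\[\hocolim_{\Gamma/\Gamma'\in\mathsf O^{\mathrm{op}}}Y^{\Gamma'}\longrightarrow Y/\Gamma\]
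is an equivalence. Indeed, both sides preserve coproducts, and the diagram is representable when $Y$ is an orbit. Interchanging homotopy colimits shows that the space in the statement is equivalent to the nerve of $\mathsf O$. This is contractible, since $\mathsf O$ has a terminal object.
\end{proof}

\begin{lem}\label{lem lifts}
Let $\HH$ be a graph and let $\beta\colon\fr\HH\to\fr S$ be a morphism. Consider the functor that sends $\G\in\Gr/S$ to the set of lifts of $\beta$ along $\fr\G\to\fr S$. It has the form $\Hom_S(\KK,-)/\Gamma$, with $\KK$ and $\Gamma$ as in Lemma~\ref{lem orbits}.
\end{lem}

\begin{proof}
By \eqref{eq gluing} and \eqref{eq free}, $\beta$ is given by a palette map $b\colon E(\HH)\to E(S)$ and, for each vertex $v$ of $\HH$, the class of an $H_v$-diagram $(\G_v,\rho_v)$ with a map $g_v\colon\G_v\to S$. These satisfy $g_v\rho_v(h)=b(\tau sh)$ for all $h\in H_v$. Let $\Gamma_v\subset\Aut(\G_v,\rho_v)$ be the stabiliser of $g_v$, and put $\Gamma=\prod_v\Gamma_v$.

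On the set $\widehat E=E(\HH)\amalg\coprod_vE(\G_v)$, define a partial function $\nu$ by
\[\nu(sh)=\tau\rho_v(h),\qquad\nu(\rho_v(h))=\tau sh\qquad(h\in H_v).\]
This is well defined because $s$ and the $\rho_v$ are injective. Let $\KK$ have the vertices and half-edges of $\coprod_v\G_v$. Let its edges be the classes of $\widehat E$ under the equivalence relation generated by $e\sim\nu(e)$.

The relation is compatible with $\tau$ and with the maps $b$ and $g_v$. So $\KK$ maps to $S$, and therefore its involution has no fixed points. Two elements of $\widehat E$ are equivalent exactly when they have a common iterate under $\nu$. Hence each class contains at most one element outside the domain of $\nu$. The edges of the $\G_v$ that are not ports lie outside this domain, so the map $s$ of $\KK$ is injective. Thus $\KK$ is a graph over $S$. The group $\Gamma$ acts on it over $S$, since $\Gamma_v$ fixes the labelled ports of $\G_v$.

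A morphism $\KK\to\G$ over $S$ consists of lifts $b'$ of $b$ and $g_v'$ of $g_v$ such that $g'_v\rho_v(h)=b'(\tau sh)$. By \eqref{eq free}, a lift of $\beta$ consists of the same data, with each $g'_v$ taken modulo $\Gamma_v$.
\end{proof}

\begin{prop}\label{prop key}
For every hypergraph $S$, the map $\sigma_S$ is a Segal equivalence.
\end{prop}

\begin{proof}
The colimit of the maps $\sigma_\G$ over $\G\in\Gr/S$ is a Segal equivalence. So it suffices to show that
\[\colim_{\Gr/S}\G\to S\ \text{ in }\PP(\Bs)\qquad\text{and}\qquad\colim_{\Gr/S}N\fr\G\to N\fr S\ \text{ in }\PP\]
are equivalences. Both targets are discrete, so this may be checked over each element. The fibre of the first map over $\C\to S$ is the homotopy colimit of $\Hom_S(\C,-)$, which is contractible. The fibres of the second are contractible by Lemmas~\ref{lem orbits} and~\ref{lem lifts}.
\end{proof}

\begin{cor}\label{cor free colimits}
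\begin{enumerate}
\item For any family of hypergraphs $S_i$, the canonical map $\coprod_iN\fr{S_i}\to N(\coprod_i\fr{S_i})$ is a Segal equivalence.
\item Let $R\subset R'$ and $S$ be hypergraphs. The nerve of the pushout square of $\fr R\to\fr{R'}$ along any morphism $\fr R\to\fr S$ is Segal cocartesian.
\end{enumerate}
\end{cor}

\begin{proof}
Coproducts of hypergraphs are hypergraphs, as are pushouts along inclusions, and both are colimits in $\PP(\Bs)$. So Proposition~\ref{prop key} gives (1). It also gives (2) when $\fr R\to\fr S$ comes from a map of hypergraphs.

In general, let $R_0$ have the edges of $R$ and no vertices. Let $R_1$ have all the edges of $R'$ and the vertices not in $R$, so that $R'=R\amalg_{R_0}R_1$. Both $\fr{R_0}\to\fr R$ and the composite $\fr{R_0}\to\fr S$ come from maps of hypergraphs. So the pushouts of $\fr{R_0}\to\fr{R_1}$ along both have Segal cocartesian nerves, and (2) follows from the pasting law for pushouts.
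\end{proof}

\subsection{Circuit algebras internal to simplicial sets}
Circuit algebras internal to simplicial sets form the category $\sCA$ of simplicial objects of $\CA$. Applying the nerve and its left adjoint $\ell$ in each degree gives an adjunction $\ell\colon\spsh(\Xit)\rightleftarrows\sCA\colon N$.

\begin{lem}\label{lem coproduct}
Let $A\in\CA$, and let $B=\coprod_i\fr{\G_i}$ for a family of graphs $\G_i$. Then $NA\amalg\coprod_iN\fr{\G_i}\to N(A\amalg B)$ is a Segal equivalence.
\end{lem}

\begin{proof}
The comonad $A\mapsto\coprod_{\fr\G\to A}\fr\G$ gives a simplicial resolution $A_\bullet\to A$. Each $A_n$ is free on a hypergraph. Each $NA_\bullet(\G)\to NA(\G)$ has an extra degeneracy, so it is a weak equivalence. By Lemma~\ref{lem colimits}(1), naturally in $A$,
\[N(A\amalg B)(\G)\cong\coprod_{E(\G)=E'\amalg E''}NA(\G')\times NB(\G'').\]
Here $E'$ and $E''$ are closed under $\tau$, and the graphs $\G'$ and $\G''$ have all the vertices of $\G$ but only the edges in $E'$ and $E''$, respectively. So $N(A_\bullet\amalg B)\to N(A\amalg B)$ is also a levelwise weak equivalence. This reduces the lemma to the algebras $A_n$, for which it holds by Corollary~\ref{cor free colimits}(1).
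\end{proof}

The \emph{Segal model structure} on $\spsh(\Xit)$ is the left Bousfield localisation of the projective model structure at representatives of the maps $\sigma_\G$. It is left proper and combinatorial, and its fibrant objects are the levelwise Kan Segal presheaves \cite[Theorem~4.1.1]{Hir03}.

\begin{thm}\label{thm internal}
There is a left proper combinatorial model structure on $\sCA$ whose weak equivalences and fibrations are created by $N$ from the Segal model structure. The adjunction $\ell\dashv N$ is a Quillen equivalence. Every Segal presheaf is equivalent in $\PP$ to $NA$ for some $A\in\sCA$.
\end{thm}

\begin{proof}
For a projective cofibration $P\to P'$ and any map $P\to NA$, the comparison
\begin{equation}\label{eq comparison}
NA\amalg_PP'\longrightarrow N(A\amalg_{\ell P}\ell P')
\end{equation}
is a Segal equivalence. To see this, pass to retracts and assume that $P\to P'$ is a relative cell complex. In each degree it then adjoins a coproduct of representables, so Lemma~\ref{lem coproduct} applies.

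If $P\to P'$ is a trivial cofibration of the Segal model structure, it follows that $A\to A\amalg_{\ell P}\ell P'$ is a weak equivalence. The nerve preserves filtered colimits, so transfinite composites of such maps are weak equivalences. The transfer theorem \cite[Theorem~11.3.2]{Hir03} now gives the model structure. Its left properness follows from \eqref{eq comparison} and left properness of the Segal model structure.

Next, take $P$ empty and $A=\fr\oslash$ initial in \eqref{eq comparison}. The map $\emptyset\to N\fr\oslash$ is $\sigma_\oslash$. So the unit $P'\to N\ell P'$ is a Segal equivalence for every cofibrant $P'$. Since $N$ creates weak equivalences, the adjunction is a Quillen equivalence.

Finally, let $P'$ be cofibrant and Segal, and let $A$ be a fibrant replacement of $\ell P'$. Then $P'\to NA$ is a Segal equivalence between Segal presheaves, so it is a levelwise equivalence.
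\end{proof}

\begin{rmk}
The theorem also shows the limits of \eqref{eq segal} as a definition. For every Segal presheaf $P$, the space $P(\C_{\mathbf 0})$ is equivalent to a strictly commutative simplicial monoid. So general $E_\infty$-spaces do not occur in arity zero.
\end{rmk}

\section{Enriched circuit algebras and intervals}\label{sec intervals}

\subsection{Cells and Dwyer--Kan equivalences}\label{ssec cells}
Let $\eCA\subset\sCA$ be the full subcategory of \emph{enriched} circuit algebras, those with discrete palette. It is locally presentable, and closed under limits and colimits in $\sCA$. Ordinary circuit algebras are regarded as discrete objects of $\eCA$.

A map $f\colon A\to B$ in $\eCA$ is an \emph{entrywise equivalence} if $A(\ccc)\to B(f\ccc)$ is a weak equivalence for every list $\ccc$. The space $NA(\G)$ is a sum, over the colourings of the edges of $\G$, of finite products of entries of $A$. So $NA$ is always Segal. Moreover, $N$ takes entrywise equivalences that are bijective on colours to levelwise equivalences.

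For a simplicial set $K$ and $k\ge0$, let $\fr K_k\in\eCA$ corepresent pairs consisting of a list $\ccc$ of length $k$ and a map $K\to A(\ccc)$. In degree $n$, it is free on the hypergraph that has the edges of $\C_{\mathbf k}$ and one copy of its vertex for each element of $K_n$. Put
\[I=\{\fr\oslash\to\fr\st\}\cup\{\fr{\partial\Delta^n}_k\to\fr{\Delta^n}_k\}_{n,k},\qquad J_0=\{\fr{\Lambda^n_i}_k\to\fr{\Delta^n}_k\}_{n,i,k}.\]
A relative $I$-cell complex is called a \emph{cellular map}, and $A$ is \emph{cellular} if $\fr\oslash\to A$ is a cellular map. The usual skeletal filtration \cite[Section~II.4]{Qui67} gives an equivalent description. A map is cellular if and only if it freely adjoins a free palette and, in each degree, a set of generating operations, with degeneracies taking generators to generators. In particular, a cellular algebra is free on a hypergraph in each degree.

For a fixed palette, circuit algebras are the algebras of a many-sorted algebraic theory. So the enriched ones carry a \emph{fixed-palette model structure}, with entrywise weak equivalences and fibrations \cite[Section~II.4]{Qui67}, \cite[Theorem~7.1]{Rez02}. Its trivial cofibrations are the retracts of relative $J_0$-cell complexes. It follows that their pushouts along arbitrary maps of $\eCA$ are entrywise equivalences that are bijective on colours.

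The \emph{underlying simplicial category} $UA$ has the colours of $A$ as objects, and $UA(c,d)=A(\omega c,d)$. Composition is external product followed by contraction.

\begin{defn}
A \emph{Dwyer--Kan equivalence} is an entrywise equivalence $f$ such that $\pi_0Uf$ is essentially surjective.
\end{defn}

\begin{lem}\label{lem two three}
Dwyer--Kan equivalences satisfy two-out-of-three, and are closed under retracts and transfinite composition.
\end{lem}

\begin{proof}
Composition with a vertex of $B(\omega c,d)$ gives a map $B(\dots,c,\dots)\to B(\dots,d,\dots)$. This is natural in $B$ and compatible with composition in $UB$, and its homotopy class depends only on the component of the vertex. So it is a weak equivalence if the vertex is invertible in $\pi_0UB$.

Suppose that $f\colon A\to B$ and $gf$ are Dwyer--Kan equivalences. Then $g$ is a weak equivalence on the entries with colours in the image of $f$. By the previous paragraph, it is a weak equivalence on all entries. The remaining assertions follow directly from the corresponding ones for weak equivalences of simplicial sets and equivalences of categories.
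\end{proof}

\subsection{The free circuit algebra on an interval}
The functor $U$ has a left adjoint $F$, computed in each degree. The algebra $F\mathsf C$ has two colours $x$ and $x^\dagger=\omega x$ for each object $x$ of $\mathsf C$. For a category $\mathsf C$, put
\[\Tr\mathsf C=\Big(\coprod_x\mathsf C(x,x)\Big)\big/(fg\sim gf).\]
Let $\Sym$ denote the free commutative monoid functor.

Suppose that $\mathsf C$ is free on a quiver $Q$. Then $\Tr\mathsf C$ is the set of closed paths up to rotation, including a constant path at each object. Also $F\mathsf C=\fr{S_Q}$, where the hypergraph $S_Q$ has a bivalent vertex for each arrow of $Q$. Graphs over $S_Q$ are disjoint unions of sticks, lines and wheels. So \eqref{eq free} gives the following formula, familiar from \cite{KL80}:
\begin{equation}\label{eq KL}
F\mathsf C(x_1^\dagger,\dots,x_k^\dagger,y_1,\dots,y_m)=\Big(\coprod_{\pi\colon\mathbf k\cong\mathbf m}\ \prod_{i=1}^k\mathsf C(x_i,y_{\pi i})\Big)\times\Sym(\Tr\mathsf C).
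\end{equation}

\begin{defn}
An \emph{interval} is a simplicial category $\IH$ with objects $0$ and $1$ and weakly contractible mapping spaces, such that each $\IH_n$ is free on a quiver and degeneracies take generators to generators.
\end{defn}

Suppose that objects $c$ and $d$ of a simplicial category $\mathsf C$ are isomorphic in $\pi_0\mathsf C$. Then there is a countable interval $\IH$ and a functor $\IH\to\mathsf C$ with $0\mapsto c$ and $1\mapsto d$. This is \cite[Lemma~2.4]{Ber07a}, followed by the standard free resolution of \cite{DK80}.

For an interval $\IH$, let $T_\IH$ be the restriction of $F\IH$ to the palette $\{0,0^\dagger\}$. Let $Z_\IH$ be the simplicial set $[n]\mapsto\Tr\IH_n$, based at the class of $\mathrm{id}_0$. Finally, define
\begin{equation}\label{eq D}
D_\IH=\fr\st\amalg_{\fr{\Delta^0}_0}\fr{Z_\IH}_0,
\end{equation}
where the base point is identified with the trace of the unit. This is a cellular algebra. The colour $0$ and the inclusion $Z_\IH\subset\Sym Z_\IH=F\IH(\varnothing)$ define a map
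\[\theta_\IH\colon D_\IH\longrightarrow T_\IH\subset F\IH.\]
Part (1) of the next lemma plays the role of the interval cofibrancy theorem of \cite{BM13}.

\begin{lem}\label{lem interval}
\begin{enumerate}
\item The maps $\fr\st\to F\IH$ and $\fr\st\to T_\IH$ that choose the colour $0$ are cellular.
\item The map $D_\IH\to T_\IH$ is an entrywise equivalence. Both $T_\IH\to F\IH$ and $\theta_\IH$ are Dwyer--Kan equivalences.
\end{enumerate}
\end{lem}

\begin{proof}
The first map in (1) is cellular by the definition of an interval. For the second, the monoid $\IH_n(0,0)$ is free on the nonconstant paths from $0$ to $0$ that do not pass through $0$ in between. The set $\Tr\IH_n$ is the disjoint union of $\Tr(\IH_n(0,0))$ and the set of closed paths, up to rotation, that avoid $0$. By \eqref{eq KL}, $(T_\IH)_n$ is therefore freely generated over $\fr\st$ by the first kind of path in arity two and the second kind in arity zero. Both kinds are preserved by degeneracies.

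For (2), \eqref{eq KL} shows that each entry of $D_\IH\to T_\IH$ is a sum of maps $\Sym Z_\IH\to\IH(0,0)^k\times\Sym Z_\IH$. These are weak equivalences because $\IH(0,0)$ is weakly contractible. The full inclusion $T_\IH\to F\IH$ is essentially surjective, since $0\cong1$ and $0^\dagger\cong1^\dagger$ in $\pi_0UF\IH$.
\end{proof}

\subsection{The trace of an interval}
By a theorem of Feigin and Tsygan \cite{FT85}, commutator quotients of free resolutions compute cyclic homology in characteristic zero. The next result is a space-level instance of the same phenomenon.

\begin{prop}\label{prop trace}
For every interval $\IH$, there is an equivalence $|Z_\IH|\simeq\Sigma K(\Q,2)$.
\end{prop}

\begin{proof}
The cyclic nerve $N^{\mathrm{cy}}\mathsf C$ of a category has as $q$-simplices the closed chains of $q+1$ morphisms. Its realisation is an $S^1$-space with set of components $\Tr\mathsf C$. Two standard facts are needed.
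\begin{enumerate}
\item[(a)] For each finite subgroup $C_r\subset S^1$, edgewise subdivision gives a natural homeomorphism $|N^{\mathrm{cy}}\mathsf C|^{C_r}\cong|N^{\mathrm{cy}}\mathsf C|$. The fixed simplices of the subdivision are the $r$-fold repeated chains \cite[Sections~1 and~2]{BHM93}.
\item[(b)] The representable cyclic set $\Lambda[m-1]$ has realisation $S^1\times\Delta^{m-1}$. Its automorphism group $C_m$ rotates the circle and permutes the vertices of the simplex cyclically \cite[Section~7.2]{HM97}.
\end{enumerate}

Suppose that $\mathsf C$ is free. Then the component of a constant path is a point. Take a closed path of length $m\ge1$, with group of rotational symmetries $C\subset C_m$. A simplex in its component is a way of cutting a rotation of the path into consecutive, possibly constant, pieces. So the component is $\Lambda[m-1]/C$, with realisation $S^1\times_C\Delta^{m-1}$. This is an $S^1$-CW complex without fixed points, and its orbit space $\Delta^{m-1}/C$ is contractible.

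Let $Y$ be the realisation of the simplicial $S^1$-space $[n]\mapsto|N^{\mathrm{cy}}\IH_n|$. Each degeneracy of this simplicial space is the inclusion of a union of components. So $Y$ has the equivariant homotopy type of an $S^1$-CW complex, and
\[Y/S^1\simeq|Z_\IH|,\qquad Y^{S^1}=\{\mathrm{id}_0,\mathrm{id}_1\}=S^0.\]
The mapping spaces of $\IH$ are weakly contractible. Realising in the other order therefore shows that $Y$ is equivalent to the realisation of $[q]\mapsto\{0,1\}^{q+1}$, which is contractible. By (a), every $Y^{C_r}$ is contractible too.

Let $W$ be the mapping telescope of the universal spaces $E(S^1/C_{r!})$, $r\ge1$. It has no $S^1$-fixed points, and its fixed points under any finite subgroup are contractible. The space $W/S^1$ is a telescope of copies of $K(\mathbb Z,2)$ along maps of degrees $2,3,4,\dots$, so it is a $K(\Q,2)$.

Let $M$ be the double mapping cylinder of $S^0\leftarrow S^0\times W\to Y\times W$. There are projections from $M$ to $Y$ and to the join $S^0*W$. For all three spaces the $S^1$-fixed points are $S^0$, and the fixed points of each finite subgroup are contractible. By the equivariant Whitehead theorem, both projections are $S^1$-homotopy equivalences. Hence $Y/S^1\simeq S^0*(W/S^1)\simeq\Sigma K(\Q,2)$.
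\end{proof}

\section{A model structure for enriched circuit algebras}\label{sec model}

The generating trivial cofibrations of simplicial categories include the maps $\{0\}\to\IH$ \cite{Ber07a}. In arity zero, their image under $F$ is $\Sym(\Delta^0)\to\Sym Z_\IH$. By Proposition~\ref{prop trace}, this is not a weak equivalence. So $\fr\st\to F\IH$ will be replaced by a cellular model of the full inclusion $T_\IH\to F\IH$, whose domain already contains the new traces.

Write $T=T_\IH$. In the fixed-palette model structure, factor the fold map as a cellular map $(i_0,i_1)\colon T\amalg_{\fr\st}T\to\mathrm{Cyl}$ followed by a trivial fibration $\mathrm{Cyl}\to T$. By Lemma~\ref{lem interval}(1), $i_0$ is a fixed-palette trivial cofibration. Let $\widehat T$ be the pushout of $T\subset F\IH$ along $i_1$, and put
\[\iota_\IH\colon T\xrightarrow{\ i_0\ }\mathrm{Cyl}\longrightarrow\widehat T.\]
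This map is cellular, since it factors as $T\to T\amalg_{\fr\st}F\IH\to\widehat T$, a pushout of $\fr\st\to F\IH$ followed by a pushout of $(i_0,i_1)$. Collapsing the cylinder gives a map $r\colon\widehat T\to F\IH$. It is bijective on colours, and $r\iota_\IH$ is the full inclusion.

Let $J$ consist of $J_0$ and one map $\iota_\IH$ for each isomorphism class of countable intervals.

\begin{thm}\label{thm DK}
There is a combinatorial model structure on $\eCA$ whose weak equivalences are the Dwyer--Kan equivalences, with generating cofibrations $I$ and generating trivial cofibrations $J$. Its trivial fibrations are the maps that are surjective on colours and are trivial Kan fibrations on all entries.
\end{thm}

\begin{proof}
The maps described in the last sentence are those with the right lifting property for $I$, and they are Dwyer--Kan equivalences. The maps of $J$ are cellular. By Lemma~\ref{lem two three} and the recognition theorem \cite[Theorem~2.1.19]{Hov99}, two claims remain.

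\emph{Pushouts of maps in $J$ are Dwyer--Kan equivalences.} For $J_0$, see Section~\ref{ssec cells}. The pushout of $\iota_\IH$ along $T\to A$ factors as $A\to A'\to A''$, where the first map is a pushout of $i_0$ and the second is a pushout of $T\subset F\IH$. The first is an entrywise equivalence that is bijective on colours. The second is a full inclusion, by Lemma~\ref{lem colimits}(2) applied in each degree. It adds the colours $1$ and $1^\dagger$, and these are isomorphic in $\pi_0UA''$ to the images of $0$ and $0^\dagger$.

\emph{A Dwyer--Kan equivalence $p\colon A\to B$ with the right lifting property for $J$ has it for $I$.} Lifting against $J_0$ shows that $p$ is a trivial Kan fibration on entries. Let $d$ be a colour of $B$. There are a colour $c$ of $A$, a countable interval $\IH$, and a map $\phi\colon F\IH\to B$ with $\phi(0)=p(c)$ and $\phi(1)=d$. The cellular map $\fr\st\to T$ adds no colours, so $\phi|_T$ lifts to a map $\psi\colon T\to A$ with $\psi(0)=c$. Now $p\psi=\phi r\iota_\IH$, so $\phi r$ lifts to a map $\widehat T\to A$. This takes the colour $1$ to a preimage of $d$. Hence $p$ is surjective on colours.
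\end{proof}

\begin{cor}\label{cor nonfibrant}
\begin{enumerate}
\item No model structure on $\eCA$ with the Dwyer--Kan equivalences as weak equivalences makes $U$ a right Quillen functor to Bergner's model category of simplicial categories.
\item Some circuit algebra whose entries are all Kan complexes is not fibrant in the model structure of Theorem~\ref{thm DK}.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) holds because $F\{0\}\to F\IH$ is not a Dwyer--Kan equivalence.

For (2), put $Z=Z_\IH$, and let $A$ be obtained by applying $\mathrm{Ex}^\infty$ to the entries of $D_\IH$. The category $UA$ has two objects and no morphisms between them. Both endomorphism monoids are $\mathrm{Ex}^\infty\Sym Z$, whose only invertible component is a single point. So every functor $\IH\to UA$ is constant, and every map $F\IH\to A$ is constant on $Z$.

The map $\theta_\IH$ is a weak equivalence of cofibrant objects. If $A$ were fibrant, $D_\IH\to A$ would factor through $\theta_\IH$ up to homotopy. Evaluation at the empty list preserves weak equivalences, so $Z\to\Sym Z$ would be nullhomotopic. But $Z$ is a component of $\Sym Z$, and it is not contractible.
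\end{proof}

\section{A homotopy nerve theorem for circuit algebras}\label{sec nerve}

\subsection{Complete Segal presheaves}
Let $\lambda\colon\Delta\to\Xit$ send $[n]$ to $F[n]$, the free algebra on the line with $n$ vertices. Regard a quiver $Q$ as a one-dimensional simplicial set. Then $\lambda_!Q\simeq j_!S_Q$, since both are the pushout of representables given by \eqref{eq gluing}. Taking $Q$ linear shows that $\lambda^*P$ is a Segal space whenever $P$ is Segal. Let $P^\eq\subset P(\C_{\mathbf 2})$ be its space of homotopy equivalences, in the sense of \cite{Rez01}. For a point $\ccc$ of $P(\st)^k$, let $P(\ccc)$ be the homotopy fibre of $P(\C_{\mathbf k})\to P(\st)^k$.

\begin{lem}\label{lem maps}
Let $P$ be a Segal presheaf.
\begin{enumerate}
\item The nerve preserves coproducts of cellular algebras up to Segal equivalence. If $A'\leftarrow A\to B$ are maps of cellular algebras and $A\to B$ is cellular, then the nerve of their pushout square is Segal cocartesian.
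\item The space $\Map(N\fr K_k,P)$ is the space of pairs consisting of a point $\ccc\in P(\st)^k$ and a map $K\to P(\ccc)$.
\item For an interval $\IH$, restriction to a vertex of $\IH(0,1)$ gives an equivalence $\Map(NF\IH,P)\simeq P^\eq$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Corollary~\ref{cor free colimits}, applied in each degree.

For (2), let $\partial\subset\C_{\mathbf k}$ be the union of the $k$ sticks. The algebra $\fr K_k$ is free on the simplicial hypergraph $\partial\amalg_{K\times\partial}(K\times\C_{\mathbf k})$. Apply Proposition~\ref{prop key} in each degree.

For (3), write $N_\Delta$ for the ordinary nerve. Consider the natural map $\lambda_!N_\Delta\mathsf C\to NF\mathsf C$, where $\mathsf C$ is free on a quiver $Q$. Filter $N_\Delta\mathsf C$ by the length of the composite path. The stage of length at most one is $Q$. For $m\ge2$, stage $m$ attaches one copy of $\Delta^m$ for each path of length $m$, along the union of its two outer faces. Segal spaces are local for these inclusions, so $\lambda_!Q\to\lambda_!N_\Delta\mathsf C$ is a Segal equivalence. Its composite with the map to $NF\mathsf C$ is $\sigma_{S_Q}$. Hence $\lambda_!N_\Delta\mathsf C\to NF\mathsf C$ is a Segal equivalence.

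Applying this to each $\IH_n$ gives $\Map(NF\IH,P)\simeq\Map(N_\Delta\IH,\lambda^*P)$. The simplicial space $N_\Delta\IH$ is levelwise equivalent to the nerve of the walking isomorphism. By \cite[Theorem~6.2]{Rez01}, maps from that nerve to a Segal space form its space of homotopy equivalences.
\end{proof}

Apply $\Map(N(-),P)$ to the square formed by $\fr{\Delta^0}_0$, $\fr\st$, $\fr{Z_\IH}_0$ and $F\IH$. By Lemma~\ref{lem maps} and Proposition~\ref{prop trace}, the result has the form \eqref{eq complete}, and this is the definition of that square.

\begin{defn}
A Segal presheaf $P$ is \emph{complete} if \eqref{eq complete} is homotopy cartesian.
\end{defn}

By \eqref{eq D} and Lemma~\ref{lem maps}(1), $P$ is complete exactly when it is local for $N\theta_\IH$. By Lemma~\ref{lem interval}(2), this is the same as being local for $NT_\IH\to NF\IH$.

The condition does not depend on $\IH$. To see this, choose an interval $\IH'$ whose mapping spaces are Kan complexes. There is a functor $\IH\to\IH'$ that is the identity on objects, and it is a weak equivalence of cofibrant objects in the fixed-object model structure of \cite{DK80}. The functor $F$ is left Quillen from that structure to the fixed-palette one. So $NF\IH\to NF\IH'$ and $NT_\IH\to NT_{\IH'}$ are levelwise equivalences.

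\subsection{Proof of the nerve theorem}
Let $L\colon\PP\to\CS$ be the localisation onto the complete Segal presheaves. Let $\gamma\colon\eCA\to\iCA$ be the localisation at the Dwyer--Kan equivalences. By Theorem~\ref{thm DK}, $\iCA$ is presentable, and its colimits are computed by homotopy colimits. So $\gamma|_{\Xit}$ extends to a colimit-preserving functor
\[\Psi\colon\PP\longrightarrow\iCA,\]
whose right adjoint is $N^h$. The next two lemmas construct an inverse to $\Psi|_\CS$ from the strict nerve.

\begin{lem}\label{lem Phi}
The functor $LN\colon\eCA\to\CS$ inverts Dwyer--Kan equivalences. The induced functor $\Phi\colon\iCA\to\CS$ preserves colimits.
\end{lem}

\begin{proof}
The nerves of the maps in $J_0$ are levelwise equivalences. So is the nerve of $r\colon\widehat T\to F\IH$, because $r$ is bijective on colours and is a Dwyer--Kan equivalence by two-out-of-three. Since $LN$ inverts $r\iota_\IH$, it inverts all of $J$.

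By Lemma~\ref{lem maps}(1), and because $N$ preserves filtered colimits, $LN$ inverts every relative $J$-cell complex with cellular domain. Passing to retracts, it inverts every trivial cofibration with cellular domain. Given a Dwyer--Kan equivalence $A\to B$ of cellular algebras, factor $A\amalg B\to B$ as a cellular map to some $B'$ followed by a trivial fibration. Both $A\to B'$ and $B\to B'$ are trivial cofibrations, so $LN$ inverts $A\to B$.

If $A$ has a free palette, then the fixed-palette model structure provides a cellular $A'$ with a trivial fibration $A'\to A$ that is bijective on colours. The nerve of this map is a levelwise equivalence, and maps lift to such replacements. So $LN$ inverts Dwyer--Kan equivalences between algebras with free palettes.

For general $A$, let $Di$ be the circuit algebra with free palette $\{\mathrm{in},\mathrm{out}\}$ whose entries are all points. The terms of the simplicial object $A\times Di^{\bullet+1}$ have free palettes, and they project to $A$ by trivial fibrations. So $LN$ inverts all its structure maps. Every graph has an orientation, so each $NDi(\G)$ is nonempty. Hence $NA$ is the colimit of $N(A\times Di^{\bullet+1})$, and $LN$ inverts $A\times Di\to A$. This reduces the first assertion to the case of free palettes.

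Every family of objects of $\iCA$ is represented by cellular algebras, and every span is represented by cellular maps between cellular algebras. The strict coproducts and pushouts of these are homotopy colimits. By Lemma~\ref{lem maps}(1), $\Phi$ preserves coproducts and pushouts, and therefore all colimits.
\end{proof}

\begin{lem}\label{lem Psi}
There are natural equivalences $\Psi N\simeq\gamma$ and $\Psi\simeq\Psi L$.
\end{lem}

\begin{proof}
For a graph $\G$, the free functor takes \eqref{eq gluing} to a pushout of cofibrant objects along a cofibration. Therefore $\Psi$ inverts $\sigma_\G$, and hence every Segal equivalence.

For $B\in\CA$, the presheaf $NB$ is the colimit of the representables over $\Xit/B$. So $\Psi N|_\CA$ is the left Kan extension of $\gamma|_{\Xit}$. This gives a natural map $\Psi NB\to\gamma B$, which is an equivalence for $B\in\Xit$.

For $A\in\eCA$, let $A^{\Delta^n}$ have the palette of $A$ and entries $A(\ccc)^{\Delta^n}$. Its algebra of vertices is $A_n$, and the constant map $A\to A^{\Delta^n}$ is an entrywise equivalence. Define a natural map
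\[\varepsilon_A\colon\Psi NA\simeq\colim_{[n]}\Psi NA_n\longrightarrow\colim_{[n]}\gamma A_n\longrightarrow\colim_{[n]}\gamma(A^{\Delta^n})\simeq\gamma A.\]

Call $A$ \emph{good} if $\varepsilon_A$ is an equivalence. Objects of $\Xit$ are good. Goodness is invariant under entrywise equivalences that are bijective on colours. So $\fr{\Delta^n}_k$ is good, by comparison with $\fr{\C_{\mathbf k}}$. Both $\Psi N$ and $\gamma$ preserve the coproducts and pushouts of Lemma~\ref{lem maps}(1), as well as transfinite composites of cellular maps between cellular algebras. So the coproduct of sticks $\fr\emptyset_k$ is good. By induction on dimension and on the number of cells, $\fr K_k$ is good for every finite $K$. It follows that every cellular algebra is good.

The map $\theta_\IH$ is a Dwyer--Kan equivalence of cellular algebras, so $\Psi$ inverts $N\theta_\IH$. Thus $\Psi\simeq\Psi L$. By Lemma~\ref{lem Phi}, $\Psi N$ now inverts all Dwyer--Kan equivalences, so every algebra is good.
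\end{proof}

The \emph{complete Segal model structure} on $\spsh(\Xit)$ is the left Bousfield localisation of the Segal model structure at $N\theta_\IH$. It presents $\CS$.

\begin{thm}\label{thm nerve}
The homotopy nerve $N^h\colon\iCA\to\PP$ is fully faithful with essential image $\CS$, and $N^hA\simeq LNA$ naturally in $A\in\eCA$. The equivalence $\iCA\simeq\CS$ is induced by a Quillen equivalence between the complete Segal model structure and the model structure of Theorem~\ref{thm DK}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem Psi}, $\Psi\Phi\gamma\simeq\Psi LN\simeq\gamma$, so $\Psi|_\CS\circ\Phi\simeq\mathrm{id}$. The functors $\Phi\Psi$ and $L$ from $\PP$ to $\CS$ both preserve colimits, and both restrict to $LN$ on $\Xit$. So they are equivalent, and $\Phi\circ\Psi|_\CS\simeq\mathrm{id}$. The right adjoint $N^h$ of $\Psi\simeq\Psi|_\CS\circ L$ is therefore the equivalence $\Phi$ followed by the inclusion of $\CS$.

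By \cite[Proposition~2.3]{Dug01}, a cosimplicial resolution of $\Xit\to\eCA$ defines a left Quillen functor on the projective model structure whose derived functor is $\Psi$. Since $\Psi$ inverts the $\sigma_\G$ and $N\theta_\IH$, this functor remains left Quillen for the complete Segal model structure. It then induces the equivalence $\Psi|_\CS$.
\end{proof}

\subsection{Weak equivalences between Segal presheaves}
A map $f\colon P\to P'$ of Segal presheaves is \emph{fully faithful} if $P(\ccc)\to P'(f\ccc)$ is an equivalence for all $\ccc$, of every length $k\ge0$. It is \emph{essentially surjective} if $\lambda^*f$ is essentially surjective on homotopy categories. A map of $\eCA$ is a Dwyer--Kan equivalence exactly when its nerve has both properties. A fully faithful map that is an equivalence at $(\st)$ is a levelwise equivalence.

\begin{lem}\label{lem approximation}
Let $f\colon P\to P'$ be a map of Segal presheaves whose value at $(\st)$ is an inclusion $\CCC\subset\DDD$ of discrete free palettes. Then $f$ is equivalent in $\PP$ to the nerve of a map of $\eCA$ over $\CCC\subset\DDD$.
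\end{lem}

\begin{proof}
Let $A^0$ be cellular, and let $NA^0\to P''$ be a map to any Segal presheaf. The first step is to construct a cellular map $A^0\to A^\infty$, bijective on colours, and a fully faithful extension $NA^\infty\to P''$.

Suppose that $NA^m\to P''$ has been constructed. Consider all quadruples consisting of a list $\ccc$, an inclusion $K\subset K'$ of finite simplicial sets, a map $K\to A^m(\ccc)$, and a component of the space of extensions of $K\to P''(\ccc)$ to $K'$. Form $A^{m+1}$ by attaching a copy of $\fr{K'}_k$ along $\fr K_k$ for each quadruple, where $k$ is the length of $\ccc$. By Lemma~\ref{lem maps}(1) and (2), a choice of extensions defines a map $NA^{m+1}\to P''$.

Let $A^\infty=\colim_mA^m$. By simplicial approximation, every relative homotopy class of $A^\infty(\ccc)\to P''(\ccc)$ is represented by such a quadruple at a finite stage, so it vanishes at the next stage. Hence $NA^\infty\to P''$ is fully faithful.

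Now regard $\CCC$ as a sum of sticks. By Lemma~\ref{lem maps}(1), there is a map $N\fr\CCC\to P$ that is the identity at $(\st)$. The construction extends it to a levelwise equivalence $NA\to P$ with $A$ cellular. In the same way, $NA\to P\to P'$ extends to $N(A\amalg\fr{\DDD\setminus\CCC})$, and then to a levelwise equivalence $NB\to P'$.
\end{proof}

\begin{thm}\label{thm ffes}
A map $f\colon P\to P'$ of Segal presheaves is inverted by $L$ if and only if it is fully faithful and essentially surjective.
\end{thm}

\begin{proof}
For maps as in Lemma~\ref{lem approximation}, the statement follows from that lemma and Theorem~\ref{thm nerve}. The general case is reduced to this one by resolving the space of colours.

Evaluation at $(\st)$ is a functor from $\PP$ to spaces with a $\mathbb Z/2$-action. It has a right adjoint $R$, given by $R(X)(\G)=\Map_{\mathbb Z/2}(E(\G),X)\simeq X^{E(\G)/\tau}$. This functor takes values in Segal presheaves and preserves sifted colimits.

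Represent $P(\st)\to P'(\st)$ by an inclusion $X\subset X'$ of simplicial sets with free involution. Using $X\simeq\colim_{[n]}X_n$, put
\[P^{(n)}=P\times_{R(X)}R(X_n).\]
This is a Segal presheaf with value $X_n$ at $(\st)$, and $P^{(n)}\to P$ is fully faithful. Colimits in $\PP$ are universal, so $P\simeq\colim_{[n]}P^{(n)}$.

The degeneracy $P^{(0)}\to P^{(n)}$ is fully faithful and injective on colours. It is essentially surjective, since points in the same component of $X$ are isomorphic in the homotopy category of $\lambda^*P$. So $L$ inverts it. Hence $LP^{(\bullet)}$ is essentially constant, and $L$ inverts $P^{(0)}\to P$. The same holds for $P'$.

The maps $P^{(0)}\to P$ and $P'^{(0)}\to P'$ are also fully faithful, and surjective on components at $(\st)$. So each of the two conditions in the statement holds for $f$ exactly when it holds for $P^{(0)}\to P'^{(0)}$. This last map is as in Lemma~\ref{lem approximation}.
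\end{proof}

In particular, every Segal presheaf $P$ has a fully faithful and essentially surjective map $P\to LP$ to the homotopy nerve of an enriched circuit algebra.

\begin{cor}\label{cor rezk}
If $P$ is a complete Segal presheaf, then the fibre of $P^\eq\to P(\st)$ over $c$ is the space of based maps from $\Sigma K(\Q,2)$ to $(P(\C_{\mathbf 0}),\dim c)$. The homotopy nerve of $F\IH$ does not satisfy Rezk's condition.
\end{cor}

\begin{proof}
The first statement is read off from \eqref{eq complete}. For $P=N^hF\IH$, Theorem~\ref{thm ffes} gives $P(\C_{\mathbf 0})\simeq\Sym Z_\IH$, and $\dim 0$ lies in the component $Z_\IH$. So the fibre over the colour $0$ is the space of based self-maps of $Z_\IH$. This is not connected, since $Z_\IH$ is not contractible.
\end{proof}

\begin{rmk}
The space $\Sigma K(\Q,2)$ is $2$-connected. So the two completeness conditions agree whenever $P(\C_{\mathbf 0})$ is $2$-truncated. In particular, the difference is invisible for circuit algebras enriched in sets or groupoids.
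\end{rmk}

\section{Wheeled props and modular operads}\label{sec variants}

Let $\mathfrak{MO}$ be the category of modular operads, and let $\Xi\subset\mathfrak{MO}$ be the full subcategory on the free modular operads on connected graphs \cite{Ray21}. As in \cite{Ray24}, the categories of wheeled props and wheeled properads are the slices $\CA/Di$ and $\mathfrak{MO}/Di$. In these two cases, $UA$ denotes the category whose objects are the colours over $\mathrm{out}$. This gives the usual notion of Dwyer--Kan equivalence.

\begin{thm}\label{thm variants}
Theorems~\ref{intro internal}, \ref{intro DK}, \ref{intro nerve} and~\ref{intro trace}, and Corollary~\ref{cor nonfibrant}, remain true when the pair $(\CA,\Xit)$ is replaced by $(\CA/Di,\Xit/Di)$, by $(\mathfrak{MO},\Xi)$, or by $(\mathfrak{MO}/Di,\Xi/Di)$.
\end{thm}

\begin{proof}
The preceding proofs apply with the following changes.

\emph{Orientations.} Replace $\Bs$ by the category of elements of $Di$, and use hypergraphs over $Di$. Take one algebra $\fr K_k$ for each orientation of $\C_{\mathbf k}$, and orient $F\mathsf C$ by $x\mapsto\mathrm{out}$. Colimits in a slice are computed in the underlying category, so Lemma~\ref{lem colimits} is unchanged. A graph over an oriented hypergraph has a unique compatible orientation, so Lemmas~\ref{lem orbits} and~\ref{lem lifts} apply as they stand. All palettes are free, so the step involving $Di^{\bullet+1}$ in Lemma~\ref{lem Phi} is omitted. The oriented stick has no nontrivial automorphisms, so the space $X$ in Theorem~\ref{thm ffes} carries no action.

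\emph{Connected graphs.} The free modular operad $\mathbb{DT}S$ is given by \eqref{eq free} with $\G$ connected \cite{Ray21}. Use only connected graphs in $\Gr/S$. The graph $\KK$ of Lemma~\ref{lem lifts} is connected when $\HH$ and all the $\G_v$ are, and so are its quotients. Hence Proposition~\ref{prop key} and Corollary~\ref{cor free colimits} hold.

The nerve now preserves coproducts. So Lemma~\ref{lem coproduct} is immediate, and Lemma~\ref{lem colimits}(1) is not needed. (In this case Theorem~\ref{thm internal} is due to \cite{CH16}.)

For Lemma~\ref{lem colimits}(2), use the left adjoint $\mathfrak{MO}\to\CA$. It sends $M$ to the algebra $\mathbb LM$ of formal external products of operations of $M$ \cite{Ray24}. This is graded by the number of factors, with $M$ in degree one. So the functor preserves and reflects full inclusions. It also preserves pushouts, and the statement for modular operads follows from that for circuit algebras.

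Finally, \eqref{eq KL} is replaced by $F\mathsf C(x^\dagger,y)=\mathsf C(x,y)$ and $F\mathsf C(\varnothing)=\Tr\mathsf C$. Up to symmetry, all other entries are empty. The algebra $T_\IH$ has the same generators as before, and $D_\IH$ consists of its units together with $Z_\IH$ in arity zero. So Lemma~\ref{lem interval} holds. In Corollaries~\ref{cor nonfibrant} and~\ref{cor rezk}, the arity zero space $\Sym Z_\IH$ is replaced by $Z_\IH$, and $UD_\IH$ has only identity morphisms.
\end{proof}

\end{document}
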